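\documentclass[11pt,a4paper]{llncs}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Bounds for Suppressing Evolution in Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
This paper determines how strongly an undirected network can suppress an advantageous mutant in the generalized Moran process. For every fitness $r>1$, we prove that the smallest fixation probability of a connected graph with $n$ vertices is
$\frac1n\exp\big(2\sqrt{I(r)\ln n}+O((\ln n)^{1/4})\big)$, where $I$ is an explicit elementary function. The best previous bounds, due to Goldberg, Lapinskas, and Richerby, were $\frac1n\exp(\Omega((\ln n)^{1/3}))$ from below and $O(n^{-1/2})$ from above. As a consequence we characterize the functions $g$ for which \emph{$g(n)$-universal suppressors} exist. We also sharpen the Thermal Theorem of Mertzios and Spirakis and prove that there are no \emph{strong selective suppressors}.

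\medskip\noindent\textbf{Keywords:} Moran process, fixation probability, suppressor, undirected graphs, duality.
\end{abstract}

\section{Introduction}

The Moran process~\cite{Moran} describes how a mutation spreads in a population of fixed size. In its generalization by Lieberman, Hauert, and Nowak~\cite{LHN}, the individuals occupy the vertices of a connected graph $G$. Mutants have fitness $r$ and the other individuals have fitness $1$. In each step an individual is selected with probability proportional to its fitness, and a uniformly random neighbor takes its type. Almost surely the mutants either take over the graph (\emph{fixation}) or disappear (\emph{extinction}). We write $f_r(v)$ for the probability of fixation from a single mutant at the vertex $v$. The average $f_r(G)$ of these values over the $n$ vertices is the \emph{fixation probability} of $G$. For $r>1$, large regular graphs have fixation probability close to $1-\frac1r$~\cite{LHN}. Graphs with a larger value than regular graphs are called \emph{amplifiers}, and graphs with a smaller value are called \emph{suppressors}.

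Mertzios and Spirakis~\cite{MS} studied how far an undirected graph can go in either direction. For amplifiers they ruled out an extinction probability of $o(n^{-3/4})$. This side of the problem is now settled: the optimal order is $n^{-1/3}$, as shown by Goldberg et al.~\cite{GLLMPP} and, up to logarithmic factors, by Giakkoupis~\cite{Gia}. For suppressors, the main result of~\cite{MS} is the \emph{Thermal Theorem},
\[
f_r(v)\ \ge\ \frac{r-1}{r+d_v/\delta},
\]
where $d_v$ is the degree of $v$ and $\delta$ is the minimum degree. In terms of $n$ alone it gives $f_r(G)=\Omega(1/n)$, the same order as the bound $1/n$ of D\'iaz et al.~\cite{DGMRSS}. Mertzios and Spirakis also asked for which functions $g$ there are $g(n)$-universal suppressors, and whether there are strong selective suppressors (see Definition~\ref{def:supp}).

Giakkoupis~\cite{Gia} proved that $f_r(v)\ge 1-r^{-\delta/d_v}$ and constructed graphs with $f_r(G)=O(n^{-1/4}\log n)$. To our knowledge, the best general bounds are those of Goldberg, Lapinskas, and Richerby~\cite{GLR}. If $f_r^{\min}(n)$ denotes the minimum of $f_r(G)$ over connected undirected graphs with $n$ vertices, their results read
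\[
\frac{\exp(c_r(\ln n)^{1/3})}{n}\ \le\ f_r^{\min}(n)\ \le\ \frac{10r^2}{\sqrt n},
\]
where the lower bound holds for all large $n$ and the upper bound for infinitely many $n$. They also showed that for strongly connected directed graphs the optimal order is $1/n$.

\medskip\noindent\textbf{Our contribution.}
We improve both bounds and close the gap between them. For $s>1$ let $\sigma_s=s+\sqrt{s^2-1}$ and
\begin{equation}\label{eq:I}
I(s)=\frac32\ln\sigma_s+\frac12-\frac{s}{\sqrt{s^2-1}}+\frac{s^2+1}{2(s^2-1)}\ln\frac{\sigma_s}{s}.
\end{equation}
This function satisfies $I(s)\ge\ln s>0$; for example, $I(2)\approx1.84$. Our main result (Theorems~\ref{thm:lower} and~\ref{thm:upper}) is that, for every fixed $r>1$,
\begin{equation}\label{eq:main}
f_r^{\min}(n)=\frac1n\exp\Big(2\sqrt{I(r)\ln n}+O\big((\ln n)^{1/4}\big)\Big).
\end{equation}
In particular, there are undirected graphs with fixation probability $n^{-1+o(1)}$. We call the graphs that attain~\eqref{eq:main} \emph{cascade graphs}.

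We also answer the two questions of~\cite{MS} mentioned above. A class of $g(n)$-universal suppressors exists if and only if $\limsup_n \ln(n/g(n))/\sqrt{\ln n}=\infty$ (Theorem~\ref{thm:universal}), and no class of strong selective suppressors exists (Theorem~\ref{thm:selective}). Our starting point is a sharper Thermal Theorem (Theorem~\ref{thm:thermal}). It holds with equality on regular graphs, and it gives $f_r(v)\ge(r-1)/(r-1+d_v/\delta)$, which implies both of the single-vertex bounds above.

Our lower bounds use the dual of the Moran process, a system of branching and coalescing random walks. We identify a reversible part of this system, whose stationary law is a product measure. We then follow the descendants of this part for a limited number of generations. If $f_r(G)$ is small, these descendants rarely collide, and their densities almost satisfy a system of linear inequalities. We read this system as a flow with gains and extract from it one path, along which the degrees cannot fall too quickly. Optimizing over such paths produces $I(r)$, and the optimal path prescribes the layers of the cascade graphs.

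Several ingredients come from earlier work. The representation by arrows and the duality are the classical ones for additive particle systems~\cite{Harris,Griffeath}, and product stationary laws are well known for branching and coalescing walks on lattices. The edge weights $1/(d_xd_y)$ come from the potential function of~\cite{DGMRSS}; they are combined with geometrically varying vertex weights in~\cite{GLR}. The suppressors of~\cite{Gia,GLR} are also layered, with a bounded number of layers, and those of~\cite{GLR} are analyzed by a weighted potential. Cascade graphs have $\Theta(\sqrt{\ln n})$ layers.

Section~\ref{sec:prelim} contains the definitions and basic tools. We prove the lower bounds in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}.

\section{Preliminaries}\label{sec:prelim}

All graphs $G=(V,E)$ are finite, simple, connected, and undirected, with $n\ge2$ vertices. We write $x\sim y$ for adjacency, and we put
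\[
\ell=\ln n,\qquad Q_x=\sum_{y\sim x}\frac1{d_y}.
\]
The fitness $r>1$ is a constant. Implied constants, and the meaning of ``large $n$'', depend only on $r$ unless stated otherwise. A vertex that holds a mutant is \emph{infected}, and $f_r(S)$ is the probability of fixation when $S$ is the infected set. The following notions are from~\cite{MS}.

\begin{definition}\label{def:supp}
An infinite class $\mathcal G$ of graphs is a class of \emph{$g(n)$-universal suppressors} if there are functions $c(r)$ and $n_0(r)$ such that $f_r(G)\le c(r)/g(n)$ whenever $r>1$ and $G\in\mathcal G$ has $n\ge n_0(r)$ vertices. It is a class of \emph{$(h(n),g(n))$-selective suppressors} if, instead, every such $G$ has at least $h(n)$ vertices $v$ with $f_r(v)\le c(r)/g(n)$. The $(\Theta(n),n)$-selective suppressors are called \emph{strong}.
\end{definition}

We generate the process by \emph{arrows}. For each ordered pair $(x,y)$ of adjacent vertices there is a \emph{neutral} arrow of rate $1/d_x$ and a \emph{selective} arrow of rate $(r-1)/d_x$. The rates sum to $rn$. We draw independent arrows $a_1,a_2,\ldots$ with probabilities proportional to their rates. An arrow $a$ on $(x,y)$ acts on subsets of $V$ in two ways:
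\[
a(S)=\begin{cases}S+y&x\in S,\\ S-y&x\notin S,\ a\text{ neutral},\\ S&\text{otherwise},\end{cases}
\qquad
a^*(Y)=\begin{cases}Y+x-y&y\in Y,\ a\text{ neutral},\\ Y+x&y\in Y,\ a\text{ selective},\\ Y&\text{otherwise}.\end{cases}
\]
Here $S+y=S\cup\{y\}$ and $S-y=S\setminus\{y\}$. Apart from idle steps, $S_t=a_t(S_{t-1})$ is the Moran process. Both actions preserve unions, and by inspection
\begin{equation}\label{eq:dual}
a(S)\cap Y\ne\emptyset\iff S\cap a^*(Y)\ne\emptyset .
\end{equation}
The next lemma is our tool for lower bounds.

\begin{lemma}\label{lem:compare}
Let $Y_0,Y_1,\ldots$ be identically distributed random subsets of $V$. Suppose that $Y_0$ is independent of the arrows and that $Y_t\subseteq a_t^*(Y_{t-1})$ for all $t\ge1$. Then, for all $S\subseteq V$,
\[
\Prob(Y_0\cap S\neq\emptyset)\le f_r(S)\,\Prob(Y_0\ne\emptyset).
\]
\end{lemma}

\begin{proof}
We have $Y_t\subseteq a_t^*\circ\cdots\circ a_1^*(Y_0)$. By~\eqref{eq:dual}, $S$ meets the latter set if and only if $a_1\circ\cdots\circ a_t(S)$ meets $Y_0$. The set $a_1\circ\cdots\circ a_t(S)$ is independent of $Y_0$ and has the law of $S_t$ with $S_0=S$. As $t\to\infty$, the probabilities that it equals $V$ and $\emptyset$ tend to $f_r(S)$ and $1-f_r(S)$, respectively.\qed
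\end{proof}

For upper bounds we use subadditivity of $f_r$, a special case of the submodularity proved in~\cite{PPTK}.

\begin{lemma}\label{lem:max}
Let $\psi:V\to(0,\infty)$. Suppose that every vertex $x$ satisfies $\psi(x)\ge1$ or
\begin{equation}\label{eq:super}
Q_x\psi(x)>\frac r{d_x}\sum_{y\sim x}\psi(y).
\end{equation}
Then $f_r(x)\le\psi(x)$ for all $x\in V$.
\end{lemma}

\begin{proof}
Since the arrows preserve unions, the process from $\{x,y\}$ dies out whenever the processes from $\{x\}$ and $\{y\}$ both do. Thus $f_r(\{x,y\})\le f_r(x)+f_r(y)$. Conditioning on the first change of state gives $(r+Q_x)f_r(x)=\frac r{d_x}\sum_{y\sim x}f_r(\{x,y\})$, and hence $Q_xf_r(x)\le\frac r{d_x}\sum_{y\sim x}f_r(y)$. Therefore~\eqref{eq:super} fails at a vertex $x$ that maximizes $f_r(x)/\psi(x)$. At this vertex $\psi(x)\ge1\ge f_r(x)$, so the maximum is at most $1$.\qed
\end{proof}

The function $I$ arises from the following optimization problem. For $\rho>s>1$ and $\tau\in[0,1]$ let
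\[
z_s(\rho)=\frac{s\rho-1}{\rho-s}=s+\frac{s^2-1}{\rho-s},\qquad
\Gamma_s(\tau)=\inf_{\rho>s}\big(\ln\rho+\tau\ln z_s(\rho)\big).
\]

\begin{lemma}\label{lem:gamma}
Let $s>1$.
\begin{enumerate}
\item[(a)] For $\tau\in(0,1]$ the infimum is attained at a unique point $\rho(\tau)$. This point increases with $\tau$ and satisfies $s+\tau(s^2-1)/s\le\rho(\tau)\le\sigma_s$. Hence $z(\tau):=z_s(\rho(\tau))$ decreases with $\tau$, and $z(\tau)\le s+s/\tau$.
\item[(b)] $\Gamma_s$ is increasing, with $\Gamma_s(0)=\ln s$ and $\Gamma_s(1)=2\ln\sigma_s$.
\item[(c)] $\int_0^1\Gamma_s(\tau)\,d\tau=I(s)$ and $\int_0^1\ln\big(\rho(\tau)z(\tau)\big)\,d\tau=2I(s)-\ln s$. In particular, $I(s)\ge\ln s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative of $\ln\rho+\tau\ln z_s(\rho)$ with respect to $\rho$ is $(1-\tau/q(\rho))/\rho$, where
\[
q(\rho)=\frac{(s\rho-1)(\rho-s)}{(s^2-1)\rho}=\frac{s(\rho+1/\rho)-s^2-1}{s^2-1}.
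\]
We have $q(s)=0$, $q(\sigma_s)=1$, and $0<q'\le s/(s^2-1)$ on $[s,\infty)$. So $\rho(\tau)=q^{-1}(\tau)$, which proves (a). It follows that $\Gamma_s$ is continuous on $[0,1]$ and that $\Gamma_s'(\tau)=\ln z(\tau)>0$ for $\tau>0$. Together with $z_s(\sigma_s)=\sigma_s$, this proves (b). Furthermore,
\begin{equation}\label{eq:integrals}
\int_0^1\ln z(\tau)\,d\tau=2\ln\sigma_s-\ln s,\qquad
\int_0^1\ln\rho(\tau)\,d\tau=\int_0^1(\Gamma_s-\tau\Gamma_s')\,d\tau=2\int_0^1\Gamma_s\,d\tau-2\ln\sigma_s .
\end{equation}
Substituting $\tau=q(\rho)$ and integrating by parts, we also get
\[
\int_0^1\ln\rho(\tau)\,d\tau=\ln\sigma_s-\int_s^{\sigma_s}\frac{q(\rho)}\rho\,d\rho
=\ln\sigma_s+1-\frac{2s}{\sqrt{s^2-1}}+\frac{s^2+1}{s^2-1}\ln\frac{\sigma_s}s .
\]
Comparing the two expressions gives $\int_0^1\Gamma_s\,d\tau=I(s)$. Adding the two identities in~\eqref{eq:integrals} completes (c).\qed
\end{proof}

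\section{Lower bounds}\label{sec:lower}

We first sharpen the Thermal Theorem (Section~\ref{sec:thermal}) and rule out strong selective suppressors (Section~\ref{sec:selective}). We then extend the proof of the former to obtain the lower bound in~\eqref{eq:main} (Section~\ref{sec:optimal}).

\subsection{A sharper Thermal Theorem}\label{sec:thermal}

For every vertex $v$ let
\[
\theta_v=\frac{(r-1)\delta}{d_v}\le r-1 .
\]
We split the selective arrow on $(x,y)$ into a \emph{marked} arrow of rate $\theta_y/d_x$ and an \emph{unmarked} arrow of rate $(r-1-\theta_y)/d_x$. The \emph{base chain} is the Markov chain on subsets of $V$ that moves from $Y$ to $a^*(Y)$ if the arrow $a$ is neutral or marked, and stays at $Y$ otherwise. In both cases the new state is contained in $a^*(Y)$. Let $\mu$ be the law of the random set that contains each vertex $v$ independently with probability $\theta_v/(1+\theta_v)$.

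\begin{lemma}\label{lem:base}
The base chain is reversible with respect to $\mu$.
\end{lemma}

\begin{proof}
Note that $\mu(Y)$ is proportional to $\prod_{v\in Y}\theta_v$. Every change of state is of one of the following kinds, where $x\sim y$, $y\in Y$, and $x\notin Y$.

The neutral arrow on $(x,y)$ takes $Y$ to $Y+x-y$, and the neutral arrow on $(y,x)$ takes it back. These transitions balance, since $\theta_y\cdot\frac1{d_x}=\theta_x\cdot\frac1{d_y}$.

The marked arrow on $(x,y)$ takes $Y$ to $Y+x$, and the neutral arrow on $(y,x)$ takes it back. These also balance, since $\frac{\theta_y}{d_x}=\theta_x\cdot\frac1{d_y}$.\qed
\end{proof}

\begin{theorem}\label{thm:thermal}
For every graph $G$, every $r>1$, and every $S\subseteq V$,
\[
f_r(S)\ge\frac{1-\prod_{v\in S}(1+\theta_v)^{-1}}{1-\prod_{v\in V}(1+\theta_v)^{-1}} .
\]
In particular, $f_r(v)\ge\dfrac{r-1}{r-1+d_v/\delta}$ for every vertex $v$.
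\end{theorem}

\begin{proof}
Start the base chain from $\mu$. It is stationary by Lemma~\ref{lem:base}, so Lemma~\ref{lem:compare} applies.\qed
\end{proof}

On a regular graph the first bound is $(1-r^{-|S|})/(1-r^{-n})$, which is the exact value~\cite{LHN}. The second bound is at least $1-r^{-\delta/d_v}$, because $r^t\le1+(r-1)t$ for $t\in[0,1]$. For later use we record that
\begin{equation}\label{eq:crude}
f_r(v)\ge\frac{\theta_v}{1+\theta_v}\ge\frac{\theta_v}r\ge\frac{r-1}{r\,d_v}.
\end{equation}

\subsection{Non-existence of strong selective suppressors}\label{sec:selective}

By~\eqref{eq:crude}, a vertex with fixation probability $O(1/n)$ has linear degree. The next lemma shows that linearly many vertices of linear degree cannot all be weak starts for a sufficiently fit mutant.

\begin{lemma}\label{lem:dense}
Let $\alpha,\eps\in(0,1]$, $\gamma=\alpha\eps/5$, and $r=4/\gamma^2$. If $S$ is a set of at least $\alpha n$ vertices, each of degree at least $\eps n$, then $f_r(v)\ge\frac14$ for some $v\in S$.
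\end{lemma}

\begin{proof}
Consider the subgraph formed by the edges that meet $S$. It has at least $\frac52\gamma n^2$ edges. Delete from it all vertices $x$ with $Q_x>1/\gamma$. Since $\sum_xQ_x=n$, this removes at most $\gamma n^2$ edges. Then repeatedly delete vertices with fewer than $\gamma n$ remaining edges, which removes at most $\gamma n^2$ further edges. Some edge survives, so the set $H$ of remaining vertices contains some $v\in S$. Every $x\in H$ has $Q_x\le1/\gamma$ and at least $\gamma n$ neighbors in $H$.

Run the process on $G$ from $\{v\}$, and let $j$ be the current number of infected vertices in $H$. While $1\le j\le\gamma n/2$, this number increases at rate at least $j\cdot\frac{\gamma n}2\cdot\frac rn=2j/\gamma$ and decreases at rate at most $j/\gamma$. So $2^{-j}$ is a supermartingale in this range, and with probability at least $\frac12$ the number exceeds $\gamma n/2$ before it reaches $0$. At that moment the sum of $\theta_x$ over the infected vertices is at least $(r-1)\gamma/2\ge1$. By Theorem~\ref{thm:thermal}, fixation then has probability at least $\frac12$.\qed
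\end{proof}

\begin{theorem}\label{thm:selective}
There is no class of strong selective suppressors.
\end{theorem}

\begin{proof}
Suppose that $\mathcal G$ is such a class, with the function $c(r)>0$. Choose $\alpha\in(0,\frac12]$ such that $h(n)\ge2\alpha n$ for all large $n$. Let $\eps_0=1$, and define recursively
\[
r_j=\frac{100}{(\alpha\eps_j)^2},\qquad \eps_{j+1}=\min\Big\{\eps_j,\ \frac{r_j-1}{r_j\,c(r_j)}\Big\}.
\]
Take $G\in\mathcal G$ so large that $h(n)\ge2\alpha n$, $n\ge n_0(r_j)$, and $n>4c(r_j)$ for $0\le j\le\lceil1/\alpha\rceil$. For each such $j$, at least $2\alpha n$ vertices $v$ satisfy $f_{r_j}(v)\le c(r_j)/n<\frac14$. All of them have degree at least $\eps_{j+1}n$ by~\eqref{eq:crude}. Fewer than $\alpha n$ of them have degree at least $\eps_jn$ by Lemma~\ref{lem:dense}. Thus each of the disjoint intervals $[\eps_{j+1}n,\eps_jn)$ contains the degrees of more than $\alpha n$ vertices. This gives more than $n$ vertices, a contradiction.\qed
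\end{proof}

\subsection{The optimal bound for arbitrary graphs}\label{sec:optimal}

The proof has two parts, which are linked by the following notion.

\begin{definition}\label{def:profile}
Let $s>1$ and $\eps,M,D>0$. An \emph{$(s,\eps,M,D)$-profile} of $G$ consists of numbers $h_x\ge1$ and $\eta_x\ge0$, for $x\in V$, such that
\begin{align}
\sum_{x\in V}\frac{h_x}{d_x}&\le M,\label{eq:P1}\\
\sum_{y\sim x}\frac{h_x-sh_y}{d_xd_y}&\ge\frac{\eps h_x}n-\eta_x\quad\text{for all }x\in V,\label{eq:P2}\\
\sum_{x:\,d_x\ge D}\eta_x&\le\frac\eps4 .\label{eq:P3}
\end{align}
\end{definition}

We first show that a graph with small fixation probability has a profile with $s$ close to $r$ and with $M$ not much larger than $nf_r(G)$ (Lemma~\ref{lem:profile}). We then show that $M$ is large in every such profile (Lemma~\ref{lem:flow}).

\subsubsection{A decomposition of the dual process into generations.}

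Let $F=nf_r(G)=\sum_vf_r(v)$ and $C=2\sqrt{I(r)}$. In this part we assume that $n$ is large and that
\begin{equation}\label{eq:small}
F\le e^{C\sqrt\ell}.
\end{equation}
Define
\[
k=\lceil\ell^{3/4}\rceil,\qquad R=(2r)^{2k},\qquad U=\{x\in V: Q_x\ge1/R\}.
\]
By~\eqref{eq:crude} and~\eqref{eq:small},
\begin{equation}\label{eq:sizes}
F+1\le R,\qquad\sum_v\theta_v\le rF,\qquad Q_x\le\sum_v\frac1{d_v}\le\frac{rF}{r-1}\le R\quad\text{for all }x .
\end{equation}

We define a Markov chain on tuples $(Y^0,Y^1,\ldots,Y^k)$, where $Y^0\subseteq V$ and $Y^1,\ldots,Y^k\subseteq U$. These sets may overlap. The set $Y^0$ follows the base chain. An arrow on $(x,y)$ changes the sets $Y^j$, $1\le j\le k$, simultaneously as follows:
\begin{itemize}
\item if $x\in U$, and $y\in Y^{j-1}$ before the step, then $x$ is added to $Y^j$;
\item if the arrow is neutral, then $y$ is removed from $Y^j$.
\end{itemize}
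This finite chain has a stationary law under which $Y^0$ has law $\mu$. Indeed, we can start with $Y^0$ distributed as $\mu$ and the other sets empty, and take the limit of the time-averaged laws. All probabilities and expectations in this part refer to that stationary law.

An arrow $a$ takes the union $Y=\bigcup_jY^j$ to a subset of $a^*(Y)$. Therefore Lemma~\ref{lem:compare} gives
\begin{equation}\label{eq:first}
u^j_x:=\Prob(x\in Y^j)\le f_r(x),\qquad \E|Y^j|\le F\qquad(0\le j\le k).
\end{equation}
To control collisions we also need second moments.

\begin{lemma}\label{lem:second}
For $0\le j\le k$ we have $\E|Y^j|^2\le2R^7$.
\end{lemma}

\begin{proof}
Since $\mu$ is a product measure, $\E|Y^0|^2\le F^2+F\le R^2$. Put
\[
w(y)=\sum_{j=1}^k(2r)^{-j}\,\one[y\in Y^j],\qquad b(y)=\frac{\one[y\in Y^0]+w(y)}{2r},\qquad\Psi=\sum_yw(y).
\]
Then $w(y)\le1$ and $b(y)\le1$, the function $w$ vanishes outside $U$, and $\E\Psi\le F\le R$.

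Let $\Delta_a$ be the change in $\Psi$ caused by an arrow $a$ on $(x,y)$. The arrow raises $w(x)$ by at most $b(y)$ and, if it is neutral, lowers $w(y)$ to $0$. In particular $|\Delta_a|\le1$. The arrows that end at $y$ have total rate $rQ_y$, and the neutral ones among them have total rate $Q_y$. Hence, by~\eqref{eq:sizes} and the definition of $U$,
\begin{align*}
\sum_a\mathrm{rate}(a)\,\Delta_a&\le\sum_yQ_y\big(rb(y)-w(y)\big)\le\frac12\Big(R|Y^0|-\frac\Psi R\Big),\\
\sum_a\mathrm{rate}(a)\,\Delta_a^2&\le\sum_yQ_y\big(rb(y)+w(y)\big)\le\frac R2\big(|Y^0|+3\Psi\big).
\end{align*}
By stationarity, $\E\sum_a\mathrm{rate}(a)(2\Psi\Delta_a+\Delta_a^2)=0$. Using $R\Psi|Y^0|\le\Psi^2/(2R)+R^3|Y^0|^2/2$, we obtain
\[
0\le\E\Big[R\Psi|Y^0|-\frac{\Psi^2}R\Big]+2R^2\le-\frac{\E\Psi^2}{2R}+\frac{R^5}2+2R^2 .
\]
Thus $\E\Psi^2\le R^6+4R^3\le2R^6$. Finally, $|Y^j|\le(2r)^k\Psi=\sqrt R\,\Psi$ for $1\le j\le k$.\qed
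\end{proof}

\begin{lemma}\label{lem:profile}
If $n$ is large and~\eqref{eq:small} holds, then $G$ has an $(s,\eps,M,D)$-profile with
\[
\eps=3C\ell^{-1/4},\qquad s=(1-\eps)^2r,\qquad M=\frac{r(k+1)F}{r-1},\qquad D=R^8 .
\]
\end{lemma}

\begin{proof}
Let $x\in U$ and $1\le j\le k$. By stationarity, $x$ leaves and enters $Y^j$ at the same rate:
\begin{equation}\label{eq:balance}
Q_xu^j_x=\frac r{d_x}\sum_{y\sim x}\Prob(y\in Y^{j-1},\ x\notin Y^j).
\end{equation}
We draw two conclusions from this. First, $u^0_x\le\theta_x$ and $\frac1{d_x}\sum_{y\sim x}\theta_y=Q_x\theta_x$, so induction on $j$ gives
\begin{equation}\label{eq:pointwise}
u^j_x\le r^j\theta_x\qquad(x\in V,\ 0\le j\le k).
\end{equation}
Second, for $x\in U$ and $1\le j\le k$,
\begin{equation}\label{eq:almost}
Q_xu^j_x\ge\frac r{d_x}\sum_{y\sim x}u_y^{j-1}-\frac r{d_x}\,\E\big[\one[x\in Y^j]\,|Y^{j-1}|\big].
\end{equation}

Let $\lambda=1-\eps$ and $u_x=\sum_{j=0}^k\lambda^ju^j_x$. Define
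\[
\zeta_x=\begin{cases}\displaystyle\frac{r\lambda^k}{d_x}\sum_{y\sim x}u^k_y+\frac r{d_x}\sum_{j=1}^k\E\big[\one[x\in Y^j]\,|Y^{j-1}|\big]&\text{if }x\in U,\\[3ex]
\displaystyle\frac r{d_x}\sum_{y\sim x}u_y&\text{if }x\notin U.\end{cases}
\]
Then every vertex $x$ satisfies
\begin{equation}\label{eq:linear}
Q_xu_x+\zeta_x\ge\frac{\lambda r}{d_x}\sum_{y\sim x}u_y .
\end{equation}
For $x\notin U$ this is immediate. For $x\in U$ it follows by multiplying~\eqref{eq:almost} by $\lambda^j$ and summing over $j$.

We claim that $h_x=\frac r{r-1}d_xu_x$ and $\eta_x=\frac r{r-1}\zeta_x$ form the required profile. Since $u_x\ge\theta_x/(1+\theta_x)$, we have $h_x\ge1$ by~\eqref{eq:crude}. Condition~\eqref{eq:P1} follows from~\eqref{eq:first}. Multiplying~\eqref{eq:linear} by $\lambda$ and using $Q_x\ge d_x/n$, we get
\[
\sum_{y\sim x}\frac{h_x-sh_y}{d_xd_y}=\frac r{r-1}\Big(Q_xu_x-\frac s{d_x}\sum_{y\sim x}u_y\Big)\ge\frac r{r-1}(\eps Q_xu_x-\zeta_x)\ge\frac{\eps h_x}n-\eta_x ,
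\]
which is~\eqref{eq:P2}.

For~\eqref{eq:P3} we bound the three kinds of terms in $\zeta_x$ separately. We use \eqref{eq:small}--\eqref{eq:first} for the first kind, Lemma~\ref{lem:second} and the Cauchy--Schwarz inequality for the second, and~\eqref{eq:pointwise} and~\eqref{eq:sizes} for the third:
\begin{align*}
\sum_{x\in V}\frac{r\lambda^k}{d_x}\sum_{y\sim x}u^k_y&=r\lambda^k\sum_yQ_yu^k_y\le\frac{r^2}{r-1}e^{-\eps k}F^2\le\frac{r^2}{r-1}e^{-C\sqrt\ell},\\
\sum_{x:\,d_x\ge D}\frac r{d_x}\sum_{j=1}^k\E\big[\one[x\in Y^j]\,|Y^{j-1}|\big]&\le\frac rD\sum_{j=1}^k\E\big[|Y^j|\,|Y^{j-1}|\big]\le\frac{2rk}R,\\
\sum_{x\notin U}\frac r{d_x}\sum_{y\sim x}u_y&\le(k+1)r^{k+1}\sum_{x\notin U}Q_x\theta_x\le\frac{(k+1)r^{k+2}F}R .
\end{align*}
All three bounds are $o(\eps)$, so~\eqref{eq:P3} holds for large $n$.\qed
\end{proof}

\subsubsection{Profiles as flows with gains.}

The next lemma concerns only the graph, and not the Moran process.

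\begin{lemma}\label{lem:flow}
If $G$ has an $(s,\eps,M,D)$-profile, then
\[
\ln\frac n{4MD}\le\frac{\big(\ln(4M/\eps)+\Gamma_s(1)\big)^2}{4I(s)} .
\]
\end{lemma}

\begin{proof}
Write $x\to y$ if $x\sim y$ and $h_x>sh_y$. For such a pair let $\varphi(x,y)=(h_x-sh_y)/(d_xd_y)$, and for every vertex $x$ let
\[
J_x=\eta_x+\sum_{y:\,x\to y}\varphi(x,y).
\]
Consider the sum in~\eqref{eq:P2}. A neighbor $y$ with $x\to y$ contributes $\varphi(x,y)$. A neighbor $y$ with $y\to x$ contributes $-z_s(h_y/h_x)\,\varphi(y,x)$. Every other neighbor contributes at most $0$. Hence
\begin{equation}\label{eq:gain}
J_x\ge\frac{\eps h_x}n+\sum_{y:\,y\to x}z_s(h_y/h_x)\,\varphi(y,x)>0 .
\end{equation}

Define a random path $X_0,\ldots,X_T$ as follows. The vertex $X_0$ is uniform in $V$. At a vertex $x$ the path stops with probability $\eta_x/J_x$, and it follows $x\to y$ with probability $\varphi(x,y)/J_x$. The path is finite, because $h$ strictly decreases along it. Put
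\[
\rho_t=\frac{h_{X_t}}{h_{X_{t+1}}}>s\quad(t<T),\qquad W_t=\eps h_{X_0}\prod_{i<t}z_s(\rho_i)\ge\eps\quad(t\le T),
\]
and let $m_x=\E\sum_{t\le T}W_t\,\one[X_t=x]$. By the Markov property,
\[
m_x=\frac{\eps h_x}n+\sum_{y:\,y\to x}\frac{m_y}{J_y}\,z_s(h_y/h_x)\,\varphi(y,x).
\]
Thus~\eqref{eq:gain} and induction in decreasing order of $h_x$ give $m_x\le J_x$ for all $x$.

We now estimate three quantities. By~\eqref{eq:P3},
\[
\Prob(d_{X_T}\ge D)\le\frac1\eps\,\E\big[W_T\,\one[d_{X_T}\ge D]\big]=\frac1\eps\sum_{x:\,d_x\ge D}\frac{m_x\eta_x}{J_x}\le\frac14 .
\]
By~\eqref{eq:P1}, $\E[h_{X_0}/d_{X_0}]\le M/n$. Since $\varphi(x,y)\le h_x/(d_xd_y)$, we also have
\[
\E\sum_{t<T}\frac{W_t\,d_{X_t}}{\rho_t\,d_{X_{t+1}}}=\sum_{x\to y}\frac{m_x}{J_x}\,\varphi(x,y)\,\frac{h_yd_x}{h_xd_y}\le\sum_{x\to y}\frac{h_y}{d_y^2}\le\sum_y\frac{h_y}{d_y}\le M .
\]
By Markov's inequality and a union bound, some outcome of the path satisfies
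\[
d_{X_T}<D,\qquad d_{X_0}\ge\frac{nh_{X_0}}{4M},\qquad\frac{d_{X_t}}{d_{X_{t+1}}}\le\frac{4M\rho_t}{W_t}\quad\text{for all }t<T .
\]

Fix this outcome, and note that $\prod_{t<T}\rho_t=h_{X_0}/h_{X_T}\le h_{X_0}$. Multiplying the inequalities above, we obtain
\[
\frac n{4MD}\le\prod_{t<T}\frac{4M}{W_t},\qquad\text{where}\quad W_t\ge\eps\prod_{i<T}\rho_i\prod_{i<t}z_s(\rho_i).
\]
If $T=0$ the lemma follows. Otherwise we take logarithms and apply Lemma~\ref{lem:gamma}:
\begin{align*}
\ln\frac n{4MD}&\le T\ln\frac{4M}\eps-T\sum_{i=0}^{T-1}\Big(\ln\rho_i+\frac{T-1-i}T\ln z_s(\rho_i)\Big)\\
&\le T\ln\frac{4M}\eps-T\sum_{j=0}^{T-1}\Gamma_s(j/T)\ \le\ T\Big(\ln\frac{4M}\eps+\Gamma_s(1)\Big)-T^2I(s).
\end{align*}
The maximum of the last expression over all real $T$ is the claimed bound.\qed
\end{proof}

Combining the two parts yields the main result of this section.

\begin{theorem}\label{thm:lower}
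Let $r>1$. Every connected undirected graph $G$ with $n$ vertices satisfies
\[
f_r(G)\ge\frac1n\exp\Big(2\sqrt{I(r)\ln n}-O\big((\ln n)^{1/4}\big)\Big).
\]
\end{theorem}

\begin{proof}
We may assume that $n$ is large and that~\eqref{eq:small} holds. Take the profile of Lemma~\ref{lem:profile}, and note that $M\ge1$ by~\eqref{eq:P1}. We have
\[
\ln(4MD)=O(\ell^{3/4}),\qquad\ln(4M/\eps)+\Gamma_s(1)=\ln F+O(\ln\ell).
\]
Since $I$ is smooth on $(1,\infty)$, also $I(s)=I(r)+O(\ell^{-1/4})$. Lemma~\ref{lem:flow} now gives
\[
\ln F+O(\ln\ell)\ge2\sqrt{I(s)\big(\ell-O(\ell^{3/4})\big)}\ge2\sqrt{I(r)\ell}-O(\ell^{1/4}),
\]
as required.\qed
\end{proof}

\section{Upper bounds}\label{sec:upper}

We now construct graphs that match Theorem~\ref{thm:lower} for every large $n$ (Section~\ref{sec:cascade}). We then determine which universal suppressors exist (Section~\ref{sec:universal}).

\subsection{A class of optimal suppressors}\label{sec:cascade}

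The cascade graph $H_{n,r}$ consists of independent sets $V_0,\ldots,V_L$, with edges only between consecutive sets. The vertices of $V_i$ have degree about $D_i$, where $D_0\ge\cdots\ge D_L$. About $c_iD_iD_{i+1}$ edges join $V_i$ to $V_{i+1}$. We choose these numbers so that a path through $V_0,\ldots,V_L$ is almost extremal in the proof of Lemma~\ref{lem:flow}. Throughout this subsection $n$ is large.

\subsubsection{The parameters of the layers.}

Let $s=r+1/\ell$ and $I=I(s)$. Let $L$ be the least positive integer with
\begin{equation}\label{eq:L}
IL^2-4I^2L^{3/2}-\Gamma_s(1)L\ge\ell .
\end{equation}
Then $L=\sqrt{\ell/I}+O(\ell^{1/4})$. Put $A=e^{2IL}$ and $B=e^{\sqrt L}$. With the functions of Lemma~\ref{lem:gamma}, let $\rho_i=\rho(1-i/L)$ and $z_i=z(1-i/L)$ for $0\le i<L$. Define
\[
h_i=\prod_{j=i}^{L-1}\rho_j,\quad W_i=h_0\prod_{j=0}^{i-1}z_j\quad(0\le i\le L),\qquad c_i=\frac{W_i}{h_i-sh_{i+1}}\quad(0\le i<L).
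\]
We set $c_{-1}=c_L=0$, and we omit all terms that have these coefficients. For $1\le i<L$, the definition of $z_s$ gives
\begin{equation}\label{eq:conserve}
c_{i-1}(sh_{i-1}-h_i)=z_{i-1}W_{i-1}=W_i=c_i(h_i-sh_{i+1}),
\end{equation}
and so $c_i/c_{i-1}=(s\rho_{i-1}-1)/(1-s/\rho_i)$. By Lemma~\ref{lem:gamma}(a), $1<(1-s/\rho_i)^{-1}=O(L)$. Therefore
\begin{equation}\label{eq:c}
c_i>1,\quad c_ih_i=O(LW_i)\quad(0\le i<L),\qquad s^2-1\le\frac{c_i}{c_{i-1}}=O(L)\quad(1\le i<L).
\end{equation}

\begin{lemma}\label{lem:param}
We have $1\le W_0\le\cdots\le W_L\le A$ and $\prod_{i=0}^{L-1}\min\{A/W_i,\,B^{L-i}\}\ge n$.
\end{lemma}

\begin{proof}
Clearly $1\le W_0\le\cdots\le W_L$. Since $\rho(\tau)$ increases and $z(\tau)$ decreases, Lemma~\ref{lem:gamma}(c) gives
\[
\ln W_L=\sum_{j=1}^L\ln\big(\rho(j/L)\,z(j/L)\big)\le L(2I-\ln s)+\ln\sigma_s\le2IL .
\]
Similarly,
\[
\sum_{i=0}^{L-1}\ln W_i=\sum_{j=0}^{L-1}\big(L\ln\rho_j+(L-1-j)\ln z_j\big)\le L\sum_{j=1}^L\Gamma_s(j/L)\le IL^2+\Gamma_s(1)L .
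\]
Hence $\sum_{i<L}\ln(A/W_i)\ge IL^2-\Gamma_s(1)L$. The minimum in the statement differs from $A/W_i$ only if $B^{L-i}<A$. This happens for at most $2I\sqrt L$ indices $i<L$, and each of them lowers the sum by at most $\ln A=2IL$. The claim now follows from~\eqref{eq:L}.\qed
\end{proof}

For a parameter $t\in[0,1]$ and $0\le i\le L$, define
\[
\Phi_i=\big(\min\{A/W_i,\,B^{L-i}\}\big)^t,\qquad D_i=B^3\prod_{j=i}^{L-1}\Phi_j,\qquad n_i=c_{i-1}D_{i-1}+c_iD_{i+1}.
\]
For $t=0$ we have $\sum_in_i=2B^3\sum_ic_i=e^{O(L)}<n$. For $t=1$ we have $n_1\ge D_0\ge n$ by Lemma~\ref{lem:param}. By continuity we can fix $t$ such that $\sum_in_i=n$.

Note that $1\le\Phi_i\le A/W_i$ and $\Phi_L=1$. Moreover $z_i\le s+sL\le B$, so $\Phi_i\le B\Phi_{i+1}$. Consequently
\begin{equation}\label{eq:ramp}
D_{i+1}\ge B^3\Phi_{i+1}\ge B\Phi_{i-1}\qquad(1\le i<L).
\end{equation}
For $0\le i<L$ let
\[
\pi_i=\frac{c_iD_iD_{i+1}}{n_in_{i+1}} .
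\]
Since $n_i\ge c_iD_{i+1}$ and $n_{i+1}\ge c_iD_i$, we have $\pi_i\le1/c_i<1$.

\begin{definition}[cascade graphs]
Round every $n_i$ up or down to an integer $|V_i|$, so that $\sum_i|V_i|=n$. For each $i$, place the vertices of $V_i$ at equally spaced points of a circle of circumference $1$. In the \emph{cascade graph} $H_{n,r}$, the vertices $x\in V_i$ and $y\in V_{i+1}$ are adjacent if their distance along the circle is at most $\pi_i/2$. There are no other edges.
\end{definition}

\subsubsection{Cascade graphs are optimal suppressors.}

We first check that the rounding has a negligible effect. Put
\[
\alpha_i=\frac{c_iD_iD_{i+1}}{n_i},\qquad\beta_i=\frac{c_{i-1}D_{i-1}D_i}{n_i},
\]
so that $\alpha_i+\beta_i=D_i$ for $0\le i\le L$.

\begin{lemma}\label{lem:degrees}
The graph $H_{n,r}$ is connected. Every vertex of $V_i$ has $(1+O(1/B))\alpha_i$ neighbors in $V_{i+1}$ and $(1+O(1/B))\beta_i$ neighbors in $V_{i-1}$. Hence its degree is $(1+O(1/B))D_i$.
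\end{lemma}

\begin{proof}
Among $m$ equally spaced points, the number that lie in a closed arc of length $p<1$ differs from $pm$ by at most $1$. We have $\alpha_i=\pi_in_{i+1}$ for $i<L$ and $\beta_i=\pi_{i-1}n_{i-1}$ for $i>0$. So the two numbers of neighbors differ from $\alpha_i$ and $\beta_i$ by at most $2$, and it suffices to show that these values are $\Omega(B)$. Now $\alpha_0=D_0$ and $\beta_L=D_L$ are at least $B^3$. For $1\le i<L$, it follows from~\eqref{eq:c} and~\eqref{eq:ramp} that
\[
\frac1{\alpha_i}=\frac{c_{i-1}}{c_i}\cdot\frac{\Phi_{i-1}}{D_{i+1}}+\frac1{D_i}=O\Big(\frac1B\Big),\qquad
\frac1{\beta_i}=\frac1{D_i}\Big(1+\frac{c_i}{c_{i-1}}\cdot\frac{D_{i+1}}{D_{i-1}}\Big)=O\Big(\frac L{B^3}\Big)=O\Big(\frac1B\Big).
\]

In particular, $\pi_0|V_0|\ge\beta_1-1\ge2$ and $\pi_0|V_1|\ge\alpha_0-1\ge2$. The arcs of length $\pi_0$ centered at two consecutive vertices of $V_0$ therefore share a closed arc of length $\pi_0-1/|V_0|\ge1/|V_1|$. So these two vertices have a common neighbor, and $V_0$ lies in one component. Every vertex of $V_i$, $i\ge1$, has a neighbor in $V_{i-1}$, and thus the graph is connected.\qed
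\end{proof}

\begin{theorem}\label{thm:upper}
Let $r>1$ and let $n$ be sufficiently large. Then, for every fitness $r'\in(1,r]$,
\[
f_{r'}(H_{n,r})\le\frac1n\exp\Big(2\sqrt{I(r)\ln n}+O\big((\ln n)^{1/4}\big)\Big),
\]
where the implied constant depends only on $r$.
\end{theorem}

\begin{proof}
Let $\psi(x)=B^3h_i/D_i$ for $x\in V_i$. Then $\psi=1$ on $V_L$. For $x\in V_i$ with $i<L$, Lemma~\ref{lem:degrees} gives
\begin{align*}
Q_x\psi(x)&=\big(1+O(\tfrac1B)\big)\Big(\frac{\beta_i}{D_{i-1}}+\frac{\alpha_i}{D_{i+1}}\Big)\frac{B^3h_i}{D_i}
=\big(1+O(\tfrac1B)\big)\frac{B^3}{n_i}(c_{i-1}+c_i)h_i,\\
\frac1{d_x}\sum_{y\sim x}\psi(y)&=\big(1+O(\tfrac1B)\big)\frac{B^3}{D_i}\Big(\frac{\beta_ih_{i-1}}{D_{i-1}}+\frac{\alpha_ih_{i+1}}{D_{i+1}}\Big)
=\big(1+O(\tfrac1B)\big)\frac{B^3}{n_i}(c_{i-1}h_{i-1}+c_ih_{i+1}).
\end{align*}
Furthermore,
\[
(c_{i-1}+c_i)h_i\ge s\,(c_{i-1}h_{i-1}+c_ih_{i+1}).
\]
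For $i\ge1$ this holds with equality by~\eqref{eq:conserve}, and for $i=0$ it holds because $\rho_0>s$. Since $s=r+1/\ell$ and $1/B=o(1/\ell)$, inequality~\eqref{eq:super} holds at $x$ for the fitness $r$, and so also for $r'$. Lemma~\ref{lem:max} now shows that $f_{r'}(x)\le\psi(x)$ for every vertex $x$.

We sum this bound over all vertices. Using $|V_i|\le2n_i$, the bounds $1\le\Phi_i\le A/W_i$, and~\eqref{eq:c}, we obtain
\[
nf_{r'}(H_{n,r})\le2B^3\sum_{i=0}^L\frac{n_ih_i}{D_i}=2B^3\sum_{i=0}^{L-1}c_i\Big(h_{i+1}\Phi_i+\frac{h_i}{\Phi_i}\Big)\le4B^3\sum_{i=0}^{L-1}c_ih_i\Phi_i=O(B^3L^2A).
\]
Finally, $\ln(B^3L^2A)=2IL+O(\sqrt L)=2\sqrt{I(s)\ell}+O(\ell^{1/4})$ and $I(s)=I(r)+O(1/\ell)$.\qed
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together prove~\eqref{eq:main}.

\subsection{A characterization of universal suppressors}\label{sec:universal}

The graph $H_{n,r}$ depends on $r$, whereas Definition~\ref{def:supp} asks for one class that works for every fitness. The next theorem describes exactly what such a class can achieve.

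\begin{theorem}\label{thm:universal}
Let $g$ be a positive function. A class of $g(n)$-universal suppressors exists if and only if
\[
\limsup_{n\to\infty}\frac{\ln(n/g(n))}{\sqrt{\ln n}}=\infty .
\]
\end{theorem}

\begin{proof}
Suppose that such a class exists. It contains arbitrarily large graphs. Comparing $f_r(G)\le c(r)/g(n)$ with Theorem~\ref{thm:lower} on these graphs shows that the upper limit is at least $2\sqrt{I(r)}\ge2\sqrt{\ln r}$. This holds for every $r>1$, so the upper limit is infinite.

Conversely, suppose that the upper limit is infinite. By Theorem~\ref{thm:upper} we can choose integers $\nu_2<\nu_3<\cdots$ such that, for all integers $m\ge2$ and all $r\in(1,m]$,
\[
f_r(H_{\nu_m,m})\le\frac1{\nu_m}\exp\Big(3\sqrt{I(m)\ln\nu_m}\Big)\le\frac1{g(\nu_m)} .
\]
Then $\{H_{\nu_m,m}:m\ge2\}$ is a class of $g(n)$-universal suppressors, with $c(r)=1$ and $n_0(r)=\nu_{\lceil r\rceil}$.\qed
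\end{proof}

\end{document}
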